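\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{exe}{Example}

\newcommand{\bir}{{\rm Bir}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\calq}{{\mathcal Q}}
\newcommand{\calx}{{\mathcal X}}
\newcommand{\calg}{{\mathcal G}}

\begin{document}
\title[Cremona Transformations of Fixed Degree]{On Connected Components of the Variety of Plane Cremona Transformations of Fixed Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the variety of plane Cremona transformations of degree $d$ is disconnected for almost all $d$, which answers a question of Bisi, Calabri and Mella, by constructing irreducible components that meet no other and controlling their specializations via a reduction theorem for pencils of rational curves.
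\end{abstract}

\maketitle

\section{Introduction}

Let $\bir_d$ be the quasi-projective variety of birational maps of the complex projective plane given by three forms of degree $d$ without common factor. The \emph{homaloidal type} of such a map is the list $(d;m_1,\ldots,m_r)$ of the multiplicities of its base points, infinitely near ones included. The variety $\bir_d$ is irreducible for $d\leq 3$ (see \cite{CD}). In general its irreducible components correspond bijectively to the homaloidal types of degree $d$: the general element of a component has the corresponding type, with base points in general position (\cite[Thm. 1]{BCM}, \cite[Prop. 3.11]{BC}). The number of these components is studied in \cite{CCMMM}.

When base points collide, the type may change although the degree does not, so different components may meet. Bisi, Calabri and Mella proved that $\bir_d$ is connected for $d\leq 6$, correcting an earlier claim to the contrary, and that it becomes connected for every $d$ if common factors are allowed \cite[Thms. 2 and 3]{BCM}. They raised the problem of the connectedness of $\bir_d$ (their $\bir_d^\circ$) for all $d$.

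Here we show that connectedness fails, and that it fails for most degrees.

\begin{teo}\label{teo1}
For every $N$, the integers $d$ such that $\bir_d$ has at least $N$ connected components form a set of natural density one.
\end{teo}

\begin{teo}\label{teo2}
There is a constant $A$ with the following property. Let $k,m$ be even integers with $A\leq k\leq m$, let $n\geq m^A$ be an integer, and put
\begin{gather*}
e_1=19k+15,\qquad e_2=5m+1,\\
d=e_1e_2(m+n-4)+17e_1+49e_2-215.
\end{gather*}
Then $\bir_d$ has an irreducible component $Z(k,m,n)$ which meets no other component. Each of its elements has $2m+2n+10$ base points, at least $2n$ of which have multiplicity $e_2$. In particular $\bir_d$ is not connected.
\end{teo}

The proof compares intersection numbers on the general and special fibres of a family. For this we need certain pencils to keep their degree under specialization. Let $\KK$ be the completion of an algebraic closure of $\CC((\varepsilon))$. A plane curve or a pencil over $\KK$ has a \emph{reduction} over $\CC$, its limit in the space of curves or pencils of the same degree. Reductions are denoted by a bar.

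\begin{teo}\label{teo3}
There is a constant $A_0$ with the following property. Let $\Lambda$ be a pencil in $\PP^2_\KK$ whose general member is an integral rational curve of odd degree $e$. Let $D\subset\PP^2_\KK$ be a rational curve of degree $d$ with integral reduction, on which $\Lambda$ defines a map to $\PP^1$ of degree $\delta\geq1$. If $d\geq(2e\delta)^{A_0}$, then the general member of $\bar\Lambda$ is integral.
\end{teo}

We know of no previous result on the connectedness of $\bir_d$ for $d\geq7$; the degenerations studied in \cite{BC} lower the degree. Theorem~\ref{teo3} rests on Mason's inequality, with the proof by the Riemann--Hurwitz formula given in \cite{Sil}. We apply it to cross-ratios, as is done for Thue equations in \cite{Mas}. We have not computed $A$, and we do not decide whether $\bir_d$ is disconnected for \emph{all} large $d$.

\section{Heights and pencils of rational curves}

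Let $x$ lie in a finite extension $F$ of $\KK(t)$. Its \emph{height} $h(x)$ is its degree as a function on the curve of $F$, divided by $[F:\KK(t)]$. Constants and $\infty$ have height $0$. Heights of projective points, and heights over $\CC(t)$, are defined in the same way. If $G$ is a rational function of degree $a\geq1$ whose vector of coefficients has height $\eta$, the usual resultant identity gives
\begin{equation}\label{height}
|h(G(x))-a\,h(x)|\leq 2a\eta .
\end{equation}

Extend the Gauss norm of $\KK(t)$ to an algebraic closure, and let $\Omega$ be the completion. Its residue field is algebraic over $\CC(t)$. Suppose that $F/\KK(t)$ is Galois, with curve $V$, and let $h^*(x)$ be the mean of $h(\overline{gx})$ over the elements $g$ of the Galois group.

Each point $w$ of type 2 of the Berkovich curve of $V$ has a residue curve $V_w$, on which $x$ has a reduction $\bar x_w$. Since Gauss norms have no defect \cite[5.3.2]{BGR}, we have $\deg x=\sum_w\deg\bar x_w$. For the same reason, the residue degrees of the points $w$ above a given point of type 2 of the $t$-line add up to $[F:\KK(t)]$. The points above the Gauss point are conjugate, and they contribute $[F:\KK(t)]\,h^*(x)$ to $\deg x$. Hence
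\begin{equation}\label{semi}
h^*(x)\leq h(x).
\end{equation}

\begin{lem}\label{lem4}
Let $U\subset\PP^1(\KK)$ be a finite set and $\bar U\subset\PP^1(\CC)$ its reduction. Suppose that, outside $U$, the extension $F$ is unramified and $\chi\in F$ omits the values $0,1,\infty$. Then
\[h(\chi)\leq|U|\qquad\text{and}\qquad h(\chi)\leq h^*(\chi)+|U|-|\bar U|.\]
\end{lem}

\begin{proof}
We may assume that $\chi$ is not constant. The Riemann--Hurwitz formula, applied to $\chi$ and to $t$, gives Mason's inequality
\[\deg\chi\leq 2g(V)-2+|\chi^{-1}\{0,1,\infty\}|\leq[F:\KK(t)]\,(|U|-2).\]

Let $\xi$ be a point of type 2 of the $t$-line, and let $m_\xi$ be the number of directions at $\xi$ which contain a point of $U$. Any other direction is an open disc over which $V$ is \'etale. Its preimage is a disjoint union of copies of this disc, because the residue characteristic is zero \cite[Thm. 6.3.2]{Ber}, and $\chi$ and $1-\chi$ are units there. So for $w$ above $\xi$, the cover $V_w\to\PP^1$ is unramified outside $m_\xi$ points, and $\bar\chi_w$, if not constant, omits $0,1,\infty$ outside these points.

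By Mason's inequality on the curves $V_w$, the points above $\xi$ contribute at most $\max(m_\xi-2,0)$ to $h(\chi)$. These numbers add up to $|U|-2$ over the tree spanned by $U$, and $m_\xi=|\bar U|$ at the Gauss point.
\end{proof}

\begin{lem}\label{lem5}
Let $Q$ be an integral rational plane curve of degree $e$ over $\KK$ or $\Omega$, and let $P\in Q$ reduce to a smooth point of $\bar Q$. Then $Q$ has a birational parametrization $\psi(z)$ of degree $e$, with integral coefficients, such that $\psi(0)=P$ and $\bar\psi=B\varphi$, where $B$ is a binary form with $B(0)\neq0$ and $\varphi:\PP^1\to\PP^2$ is a nonconstant morphism.
\end{lem}

\begin{proof}
Choose integral affine coordinates $x,y$ centred at $P$ such that $x$ is a local parameter of $\bar Q$ at $\bar P$. By Hensel's lemma, $x$ identifies the points of $Q$ reducing to $\bar P$ with the open unit disc. Let $z$ be a coordinate on the normalization of $Q$, with its zero at $P$ and its pole above the line at infinity. On the disc, $z$ is an analytic function of $x$ with a single zero, which is simple. After scaling, $z=x+\cdots$ has therefore integral coefficients, and $x=z+\cdots$ and $y$ are integral power series in $z$.

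Write $\psi=(\Phi:x\Phi:y\Phi)$ with coprime polynomial entries and $\Phi(0)=1$. The polynomial $\Phi$ has no zero in $|z|<1$, so it is integral. Hence so are the other two entries, and the assertion follows.
\end{proof}

\noindent\emph{Proof of} \textbf{Theorem~\ref{teo3}}.
We write $O(1)$ for a quantity bounded by a fixed power of $2e\delta$. By Lemma~\ref{lem5}, $D$ has a parametrization $\gamma(t)$ whose reduction $\bar\gamma$ is a parametrization of $\bar D$ of degree $d$. Let $c_0,c_1$ be an integral basis of $\Lambda$ which reduces to a basis of $\bar\Lambda$, and let $Q$ be the member through $P=\gamma(t)$, regarded over $\Omega$.

Since $d>2e$, the curve $\bar D$ lies in no member of $\bar\Lambda$, and $\bar c_1\nabla\bar c_0-\bar c_0\nabla\bar c_1$ does not vanish on it. So $\bar Q$ is the geometric generic member of $\bar\Lambda$, and it is smooth at $\bar P$. Take $\psi$ and $\bar\psi=B\varphi$ as in Lemma~\ref{lem5}, and put
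\[a=\deg\varphi\geq1,\qquad b=\deg B=e-a.\]
If $b=0$, then $\bar Q=\varphi_*[\PP^1]$ is irreducible and has a smooth point, so it is integral. Suppose that $b>0$, and let $s\geq1$ be the number of distinct roots of $B$.

(i) \emph{Cross-ratios.} Choose general linear forms $\ell_1,\ell_2,\ell_3$ with complex coefficients, and let $R_i$ be the set of the $e$ roots of $\ell_i\circ\psi$. Exactly $a$ of them reduce to roots of $\ell_i\circ\varphi$; we call these \emph{inner}. The $3a$ inner roots have distinct reductions, different from $0$ and from the roots of $B$. The remaining roots, called \emph{outer}, reduce to the roots of $B$.

Let $F$ be the extension of $\KK(t)$ generated by the points of $Q$ on the three lines $\ell_i=0$. It is Galois, and its group permutes each $R_i$. The conic bundle which resolves $\Lambda$ has fewer than $3e$ singular fibres. At most $3(2e-2)+3$ of its fibres meet the three lines in fewer than $3e$ points. Let $U_0$ be the set of values of $t$ lying above all these fibres, so that $|U_0|\leq9e\delta$. Outside $U_0$, the extension $F$ is unramified, and the cross-ratio $\rho$ of any four distinct points of $R_1\cup R_2\cup R_3$ omits $0,1,\infty$. As $\rho$ has at most $(3e)^4$ conjugates, Lemma~\ref{lem4} and (\ref{semi}) give
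\begin{equation}\label{bounded}
h(\rho)=O(1),\qquad h(\bar\rho)=O(1).
\end{equation}
The same bounds hold for the value of $(\ell_1/\ell_2)\circ\psi$ at a point of $R_3$, which has height $\delta/e$ and at most $e$ conjugates.

(ii) \emph{The height of $P$.} For $\tau=(z_1,z_2,z_3)\in R_1\times R_2\times R_3$, let $y$ be the coordinate taking $z_1,z_2,z_3$ to $0,\infty,1$, and let $\chi_\tau\in F$ be its value at $z=0$. As a function of $y$, the quotient $(\ell_1/\ell_2)\circ\psi$ has degree $e$. By (i), its zeros, its poles and its value at $1$ have height $O(1)$, and so do its coefficients. Its value at $\chi_\tau$ is $(\ell_1/\ell_2)\circ\gamma$, of height $d$. By (\ref{height}),
\begin{equation}\label{general}
h(\chi_\tau)=d/e+O(1).
\end{equation}
If $\bar z_1,\bar z_2,\bar z_3$ are distinct, then $y$ reduces to a coordinate. The same argument applies to $(\ell_1/\ell_2)\circ\varphi$, using its value at an inner point of $R_3$, and gives
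\begin{equation}\label{special}
h(\bar\chi_\tau)=d/a+O(1).
\end{equation}

(iii) \emph{We have $s=1$ and $a\leq b$.} Write $R_1=\{r_1,\ldots,r_e\}$, and consider the projective point $\Psi=(r_i^{-1}-r_j^{-1})_{i,j}$; this is Kapranov's map \cite{Kap}. It does not depend on the choice of the coordinate vanishing at $P$. So it is defined over $F$, and the Galois group permutes its coordinates. Applying (\ref{semi}) to the quotient of two general complex linear forms in $\Psi$, we get $h(\bar\Psi)\leq h(\Psi)$.

Take $\tau$ with three inner entries and put $y_i=y(r_i)$. Then
\[\Psi=\Bigl((y_i-y_j)\prod_{l\neq i,j}(y_l-\chi_\tau)\Bigr)_{i,j},\]
so $h(\Psi)\leq(e-2)d/e+O(1)$. Up to repeated and zero coordinates, $\bar\Psi$ is given by the same formula for the $a+s$ distinct points $\bar y_i$. The resulting polynomials in $\bar\chi_\tau$ have degree $a+s-2$ and no common zero. By (\ref{height}), (\ref{bounded}) and (\ref{special}), we have $h(\bar\Psi)\geq(a+s-2)d/a-O(1)$. If $A_0$ is large enough, it follows that
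\[\frac{a+s-2}{a}\leq\frac{e-2}{e},\qquad\text{that is,}\qquad 2a\leq(2-s)e.\]
Hence $s=1$ and $a\leq b$.

(iv) \emph{We have $b\leq a$.} Let $U_1$ be the set of roots of $(\ell_1\ell_2\ell_3)\circ\gamma$. These $3d$ points have distinct reductions, and $\chi_\tau$ omits $0,1,\infty$ outside $U_0\cup U_1$. Lemma~\ref{lem4} gives $h(\chi_\tau)\leq h^*(\chi_\tau)+|U_0|$. Summing over the $e^3$ triples and using (\ref{general}), we obtain
\[e^2d\leq\sum_\tau h(\bar\chi_\tau)+O(1).\]
Formula (\ref{special}) applies to the $a^3+3a^2b$ triples with at most one outer entry. Since $s=1$, all outer roots have the same reduction. If exactly two entries are outer, then $\bar\chi_\tau\in\{0,1,\infty\}$. If all three are outer, then $\chi_\tau/y(r)$ reduces to $1$ for any inner root $r$, so $h(\bar\chi_\tau)=O(1)$ by (\ref{bounded}). Therefore $e^2\leq a^2+3ab$, which means $b\leq a$.

Thus $e=2a$, contrary to the hypothesis that $e$ is odd.\qed

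\section{Conic bundles and homaloidal nets}

Fix $k,m,n$ as in Theorem~\ref{teo2}. Let $I_0=\{1,\ldots,9\}$, and let $I_1,I_2,I_3$ be further disjoint sets with $2k$, $2m-2k$ and $2n$ elements. Let $X$ be the blowing-up of $\PP^1\times\PP^1$ at general points indexed by $I=I_0\cup I_1\cup I_2\cup I_3$. Denote by $C,S_1$ the classes of the two rulings and by $E_p$ the exceptional classes. Put $(w_1,\ldots,w_9)=(9^7,1^2)$, where exponents indicate repetition, so that $\sum w_p=65$. Define
\begin{align*}
S_2&=S_1+(m+n)C-\sum_{I\setminus I_0}E_p,\\
T_1&=C+kS_1-\sum_{I_1}E_p,& H_1&=19T_1+15S_1-\sum_{I_0}w_pE_p,\\
T_2&=C+mS_2-\sum_{I_1\cup I_2}(C-E_p),& H_2&=5T_2+S_2-\sum_{I_0}E_p.
\end{align*}
Put $g_1=19$ and $g_2=5$. A direct computation gives
\[H_i\cdot C=e_i,\qquad H_i\cdot S_i=g_i,\qquad H_1\cdot H_2=d,\]
and the following table.
\[\begin{array}{c|cccc}
p\in&I_0&I_1&I_2&I_3\\ \hline
H_1\cdot E_p&w_p&19&0&0\\
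H_2\cdot E_p&1&e_2-5&e_2-5&e_2\\
S_2\cdot E_p&0&1&1&1
\end{array}\]
Note that $e_i$ and $g_i$ are odd, and that $g_i$ does not divide $e_i$.

We call a class $F$ \emph{exceptional for} $H_i$ if $F^2=K_X\cdot F=-1$ and $H_i\cdot F=0$. When $H_i$ defines a birational morphism to $\PP^2$, these classes are the total transforms of the points blown up.

\begin{lem}\label{lem6}
The pair $(C,S_2)$ defines a birational morphism $X\to\PP^1\times\PP^1$, which contracts $E_p$ for $p\in I_0$ and $C-E_p$ for $p\notin I_0$. Each $H_i$ defines a birational morphism $\pi_i:X\to\PP^2$. The nonzero degrees of $S_1$ on the classes exceptional for $H_1$ are $(11,8^2,4^7)$.
\end{lem}

\begin{proof}
Quadratic and elementary transformations take general points to general points (see \cite{DO}). Elementary transformations of a ruling $C$ at $2j$ points replace the other ruling $S$ by $S+jC-\sum E_p$, and these $E_p$ by $C-E_p$. Hence each of the pairs $(C,S_2)$, $(S_1,T_1)$, $(S_2,T_2)$ defines a blowing-up of $\PP^1\times\PP^1$ at general points. So does $(T_2,T_3)$, where $T_3=S_2+4T_2-E_1-\cdots-E_8$. Then $H_2=T_2+T_3-E_9$ is the projection of a quadric from one of its points.

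For $H_1$, consider the following classes on the blowing-up of $\PP^2$ at ten general points:
\[S=(19;11,8^2,4^7),\qquad T=(15;8,7^2,3^7),\]
\[F_8=(1;1,1,0,0^7),\qquad F_9=(1;1,0,1,0^7),\]
and the seven classes $F_1,\ldots,F_7$ obtained from $(9;5,4^2,2^6,1)$ by permuting the last seven entries. Quadratic transformations at the three largest multiplicities lower the degree of $S$ successively to $11,10,8,6,4,2,1$, so $S$ defines a conic bundle. The $F_p$ are pairwise orthogonal $(-1)$-classes orthogonal to $S$ and $T$, while $T^2=0$ and $S\cdot T=1$. So the $F_p$ are components of the nine singular fibres, and $(S,T)$ contracts them to general points of $\PP^1\times\PP^1$. The class of a line is $19T+15S-\sum w_pF_p$. Identifying $(S,T,F_p)$ with $(S_1,T_1,E_p)$ gives the assertions on $H_1$.
\end{proof}

We define $Z=Z(k,m,n)$ to be the irreducible component of $\bir_d$ attached to the type of $\pi_2\pi_1^{-1}$.

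\begin{pro}\label{pro7}
Let $Y$ be a blowing-up of $\PP^1\times\PP^1$ at points indexed by $I$, possibly infinitely near, on which the classes $H_1,H_2$ define birational morphisms to $\PP^2$. Then every irreducible curve $\sigma$ with $H_1\cdot\sigma=H_2\cdot\sigma=0$ is a $(-2)$-curve.
\end{pro}

\begin{proof}
For each $i$ we may write $\sigma=F_0-F_1-\cdots-F_l$ with distinct classes exceptional for $H_i$. In particular $\sigma\cdot F\leq1$ whenever $F$ is exceptional for $H_1$ or for $H_2$.

Suppose that $s=S_1\cdot\sigma>0$. By the last assertion of Lemma~\ref{lem6}, we have $s\equiv0$ or $3\pmod 4$, so $s\geq3$. For $p\in I_3$, the class $E_p$ is exceptional for $H_1$ and $C-E_p$ is exceptional for $H_2$, so $C\cdot\sigma\leq2$. For $p\in I_1$, the class $S_1-E_p$ is exceptional for $H_1$. Since $T_1=C-kS_1+\sum_{I_1}(S_1-E_p)$ and all $E_p\cdot\sigma\geq0$, we get the contradiction
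\[0=H_1\cdot\sigma\leq19(2-ks+2k)+15s\leq83-19k<0.\]
So $\sigma$ lies in a fibre of $S_1$, and its class is $S_1-\sum_JE_q$ or $E_p-\sum_JE_q$ for some $J\subset I$.

In the first case, $H_1\cdot\sigma=0$ shows that $J\cap(I_0\cup I_1)$ consists of one element of $I_1$ or of three elements of $I_0$. Put $\alpha=|J\cap I_0|\in\{0,3\}$ and $\beta=|(I_1\cup I_2)\setminus J|$, so that $2k-1\leq\beta\leq2m$. The equation $H_2\cdot\sigma=0$ reads
\[e_2\,(S_2\cdot\sigma)=5\beta+\alpha-5.\]
The right side lies strictly between $0$ and $2e_2$, so it equals $e_2$. Then $\alpha\equiv1\pmod5$, which is false.

In the second case, the first two entries in the column of $p$ in the table are the sums of those of the elements of $J$. If $p\notin I_3$, the second row forces $|J|=1$, because $e_2-5>9$. If $p\in I_3$, the first row gives $J\cap I_0=\emptyset$, and the second row again forces $|J|=1$. Thus $\sigma^2=-2$.
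\end{proof}

In particular no $(-1)$-curve of $X$ is contracted by both $\pi_1$ and $\pi_2$. So the general element of $Z$ has $2m+2n+10$ base points and is resolved by a surface $X$ as above. The curves $E_p$ with $p\in I_3$ give $2n$ base points of multiplicity $e_2$.

\section{General and special transformations}

\begin{pro}\label{pro8}
Every $f_0\in Z$ is resolved by a surface $Y$ as in Proposition~\ref{pro7}, the two morphisms to $\PP^2$ being defined by $H_1$ and $H_2$.
\end{pro}

\begin{proof}
Let $R=\CC[[\varepsilon]]$. Choose a point of $Z(R)$ whose special point is $f_0$ and whose generic point $f$ is general in the above sense. After a finite base change, the resolution $X$ of $f$ and all its divisor classes are defined over $\CC((\varepsilon))$. Since $f_0$ is dominant, the special fibres of the two copies of $\PP^2_R$ define the same valuation $v$ on the function field of $X$. The reduction of $f^{-1}$ represents $f_0^{-1}$, which has degree $d$, so it has no common factor either.

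By a \emph{model} we mean a smooth projective $R$-scheme whose generic fibre is a blowing-down of $X$ and whose special fibre defines $v$. Let $L$ be one of the systems $C,S_i,H_i$. Its image on a model, still denoted by $L$, specializes to a linear system on the special fibre. Intersection numbers on a model are the same on both fibres \cite[20.3]{Ful}. The moving part $\bar L$ of the specialization does not depend on the model, up to strict transform. Products $\bar L\cdot\bar L'$ are taken on a surface where both systems are base point free; thus $\bar H_i^2=1$ and $\bar H_1\cdot\bar H_2=d$.

We say that $L$ is \emph{mobile} on a model if its specialization has no fixed part. Semicontinuity of multiplicity gives:

\smallskip
$(*)$ If $L$ is mobile and has multiplicity $\mu$ at a rational point of the generic fibre, then $\bar L$ has multiplicity at least $\mu$ at the specialization of this point. If equality holds, then $L$ is mobile on the model obtained by blowing up the corresponding section.
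\smallskip

(i) \emph{The rulings.} Apply Theorem~\ref{teo3} to the pencil $C$ in the $i$-th plane, taking for $D$ a general member of the net of $f$ or of $f^{-1}$. Here $\{e,\delta\}=\{e_1,e_2\}$, and $d\geq(2e_1e_2)^{A_0}$ if $A$ is large. So the general member of $\bar C$ in this plane is integral of degree $e_i$.

Next apply it to the pencil $S_i$ in the $i$-th plane, taking for $D$ a general member of $C$. Here $e=g_i$ and $\delta=1$, and $e_i\geq(2g_i)^{A_0}$ if $A$ is large. So the general member of $\bar S_i$ is integral of degree $g_i$.

The pencils $\bar C$ and $\bar S_i$ are therefore distinct, and suitable coordinates on the bases of $C$ and $S_i$ have algebraically independent reductions. Hence $v$ is the Gauss valuation in these coordinates. This gives a model $\calq_i=\PP^1_R\times_R\PP^1_R$ with rulings $C,S_i$. The net $H_i$ is mobile on $\calq_i$, because $\bar H_i$ has bidegree $(e_i,g_i)$. All our systems keep their intersection number with $C$, so their fixed parts on $\calq_i$ are sums of fibres of $\bar C$.

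(ii) \emph{There are no fixed fibres.} Let $\{i,j\}=\{1,2\}$, and put $J_1=I_1$ and $J_2=I_1\cup I_2$. At the points of the generic fibre of $\calq_i$ indexed by $J_i$, the net $H_i$ has multiplicity $g_i$, and $H_j$ has multiplicity at least $e_j-19$. The other base points of $H_i$ are indexed by $I_0$. Let $\calx_i$ be obtained from $\calq_i$ by blowing up the sections indexed by $J_i$, one after another. No multiplicity of $\bar H_i$ exceeds its degree $g_i$ on the ruling $\bar S_i$. By $(*)$, the net $H_i$ is mobile on $\calx_i$, hence nef on its special fibre.

On $\calx_i$ we have $H_i\cdot H_j=d+65$. Write the specialization of $H_j$ as $M+\Delta$, with fixed part $\Delta$. Since $H_i\cdot M\geq d$, we get $H_i\cdot\Delta\leq65$.

Let $\sigma$ be the strict transform of a fibre of $\bar C$. Suppose that it passes through $l$ of the centres, and let $\lambda$ be its coefficient in $\Delta$. Then $\sigma^2=-l$, and $H_i\cdot\sigma=e_i-lg_i$ is positive because $g_i\nmid e_i$. If $\lambda>0$, the inequality $\lambda(e_i-lg_i)\leq65$ gives $\lambda\leq65$ and $l\geq2$. Then
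\[0\leq M\cdot\sigma\leq e_j-l(e_j-19)+\lambda l\leq e_j-l(e_j-84)\leq168-e_j,\]
which is false for large $A$. So $H_j$ is mobile on $\calq_i$.

In particular $\bar H_1\cdot\bar S_2$ equals the product $H_1\cdot S_2$ on $X$. By the table, this is also the product on $\calx_1$. So the fixed part of $S_2$ on $\calx_1$ has $H_1$-degree zero, and it contains no curve $\sigma$ as above. Hence $S_2$ is mobile on $\calq_1$. It follows that $\bar S_1\cdot\bar S_2=S_1\cdot S_2$, so $S_1$ is mobile on $\calq_2$.

(iii) \emph{The multiplicities.} Let $q$ run through the base points, proper or infinitely near, of the systems $\bar H_1,\bar H_2,\bar S_2$ on the special fibre of $\calq_1$. Let $(a_q,b_q,c_q)$ be their multiplicities, so that $b_q\leq e_2$ and $c_q\in\{0,1\}$. By (i) and (ii), these systems have the same bidegrees and intersection numbers as $H_1,H_2,S_2$. They also have the same degrees on the canonical class, since their members are rational. The sums of the multiplicities, and of their products in pairs, may therefore be read off from the table. In particular
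\begin{gather*}
\sum c_q=2m+2n,\qquad\sum a_qc_q=38k,\qquad\sum c_q(e_2-b_q)=10m,\\
\sum a_qb_q=38k(e_2-5)+65.
\end{gather*}

By $(*)$, the $2k$ centres of $\calx_1\to\calq_1$ have $a_q=19$ and $c_q=1$. So $a_q=0$ at the other points with $c_q=1$.

Likewise $\bar H_2$ and $\bar S_1$ have multiplicities $5$ and $1$ at the $2m$ centres of $\calx_2\to\calq_2$. On the blowing-up of all the points $q$, with exceptional classes $F_q$, the $(-1)$-classes orthogonal to $C$ are the $F_q$ and the $C-F_q$. So the classes of these $2m$ centres are of the form $C-F_q$, with $b_q=e_2-5$ and $c_q=1$. The other $2n$ points with $c_q=1$ must then have $b_q=e_2$.

None of these $2n$ points has $a_q=19$, since otherwise $\sum a_qb_q\geq38k(e_2-5)+95$. Finally, over the points with $c_q=0$, we are left with $\sum b_q=\sum b_q^2=9$. To sum up, the base points of $\bar H_2$ are nine simple points, together with
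\[2k,\qquad 2m-2k,\qquad 2n\]
points at which $(a_q,b_q)$ equals $(19,e_2-5)$, $(0,e_2-5)$, $(0,e_2)$ respectively.

(iv) \emph{The resolution.} By (iii) and $(*)$, both $H_1$ and $H_2$ are mobile on $\calx_1$. Blow up successively the sections indexed by $I_3$, then those indexed by $I_2$, and then those indexed by $1,\ldots,9$ in this order. By $(*)$ and the list in (iii), the centres on the special fibre have $(a_q,b_q)=(0,e_2)$ for $I_3$, then $(a_q,b_q)=(0,e_2-5)$ for $I_2$, and then $b_q=1$ for $I_0$. We obtain a model with generic fibre $X$. On its special fibre $Y$ the net $H_2$ is base point free, and $H_1$ specializes to $M+\Delta$, with fixed part $\Delta$ supported on the last nine exceptional curves.

From $H_2\cdot M\geq d=H_2\cdot H_1$ we get $H_2\cdot\Delta=0$. So each component of $\Delta$ has class $E_p-E_{p'}$ with $1\leq p<p'\leq9$, and its $H_1$-degree is $w_p-w_{p'}\geq0$. Now
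\[1=H_1^2=M^2+M\cdot\Delta+H_1\cdot\Delta,\]
where $M^2\geq1$ and the other two terms are nonnegative. These two terms vanish, so $\Delta^2=0$, and $\Delta=0$ by negative definiteness. As $H_1^2=\bar H_1^2$, the net $H_1$ has no base point on $Y$ either.
\end{proof}

\section{End of the proofs and examples}

\begin{lem}\label{lem9}
Let $f_0\in\bir_d$, and suppose that the normalization $\Gamma$ of its graph has only rational double points. Then $f_0$ lies on a single irreducible component of $\bir_d$, the one attached to its type.
\end{lem}

\begin{proof}
Let $Z'$ be a component containing $f_0$. Choose an $R$-point of $Z'$ with special point $f_0$, whose generic point $f$ has distinct proper base points and the type attached to $Z'$. The normalized graph $X'$ of $f$ is the blowing-up of these points. Let $\calg$ be the normalization of the closure of the graph in $(\PP^2\times\PP^2)_R$. Denote by $H_1,H_2$ the two hyperplane classes, so that $H=H_1+H_2$ is ample on $\calg$.

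The special fibre $\calg_0$ has a component of multiplicity one which is birational to the graph of $f_0$. Its $H$-degree $2d+2$ is that of the generic fibre, so there is no other component. Being a Cartier divisor on a normal scheme, $\calg_0$ has no embedded point. Hence it is integral, with normalization $\Gamma$. Since $\Gamma$ has rational singularities, Riemann--Roch and flatness give
\[\chi(\Gamma,lH)=1+3l+(d+1)l^2=\chi(X',lH)=\chi(\calg_0,lH)\]
for all $l$. Therefore $\calg_0=\Gamma$.

After a finite base change, $\calg$ has a simultaneous resolution \cite{Art}. Specialization then identifies the Picard lattice of $X'$ with that of the minimal resolution of $\Gamma$, and it preserves the canonical class, $H_1$ and $H_2$. The type of a map is given by the degrees of $H_2$ on the classes exceptional for $H_1$. So $f$ and $f_0$ have the same type.
\end{proof}

\noindent\emph{Proof of} \textbf{Theorem~\ref{teo2}}.
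By Proposition~\ref{pro8}, all elements of $Z(k,m,n)$ have the same type. By Proposition~\ref{pro7}, their normalized graphs have only rational double points. Lemma~\ref{lem9} shows that none of them lies on another component. There is another component, namely that of the de Jonqui\`eres type $(d;d-1,1^{2d-2})$.\qed

\medskip
\noindent\emph{Proof of} \textbf{Theorem~\ref{teo1}}.
Fix a large prime $p\equiv15\pmod{38}$ and a residue $\alpha\not\equiv-215\pmod p$. Let $\mathcal P$ be the set of primes $q>p$ such that
\[q\equiv1\pmod{10},\qquad 49q\equiv\alpha+215\pmod p.\]
By Dirichlet's theorem, $\sum_{q\in\mathcal P}1/q$ diverges.

Let $q\in\mathcal P$. Every sufficiently large $d$ with $d\equiv\alpha\pmod p$ and
\begin{equation}\label{cong}
d\equiv17p-215\pmod q
\end{equation}
is of the form in Theorem~\ref{teo2}, with $e_1=p$ and $e_2=q$. In the resulting connected component, more than half of the base points have multiplicity $q$. So different primes $q$ give different components of $\bir_d$.

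By the Chinese remainder theorem, the conditions (\ref{cong}) are independent on the class of $\alpha$, with probabilities $1/q$. Taking a large finite subset of $\mathcal P$, we make the proportion of integers satisfying fewer than $N$ of them as small as we wish. This holds for each of the $p-1$ residues $\alpha$. Hence the integers $d$ for which $\bir_d$ has fewer than $N$ connected components have upper density at most $1/p$. As $p$ may be arbitrarily large, the theorem follows.\qed

\begin{exe}
Theorem~\ref{teo3} fails for pencils of conics. Let $\mathsf T_d$ and $\mathsf U_{d-1}$ be the Chebyshev polynomials of the first and second kind, and let $D$ be the curve parametrized by
\[x=\varepsilon^d\,\mathsf T_d(t/\varepsilon),\qquad y=\varepsilon^{d-1}\,\mathsf U_{d-1}(t/\varepsilon).\]
Its reduction is parametrized by $2^{d-1}(t^d,t^{d-1})$, so it is integral of degree $d$. Pell's identity reads $x^2-(t^2-\varepsilon^2)y^2=\varepsilon^{2d}$. Thus the pencil spanned by $x^2-\varepsilon^{2d}$ and $y^2$ has $\delta=2$ for every $d$, while its reduction consists of pairs of lines.
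\end{exe}

\begin{exe}
The variety $\bir_4$ has two irreducible components, of types $(4;3,1^6)$ and $(4;2^3,1^3)$, and they meet \cite{BCM}. So the hypothesis on the singularities in Lemma~\ref{lem9} cannot be dropped. The relation $3=1+1+1$ allows the graph of a map of the first type to contract a curve of self-intersection $-4$. Proposition~\ref{pro7} excludes every curve of this kind for the maps in $Z(k,m,n)$.
\end{exe}

\end{document}
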